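\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{again}[1]{\par\medskip\noindent\textbf{Lemma~\ref{#1}.}\ \itshape}{\par}

\newcommand{\FP}{\mathsf{FP}}
\newcommand{\numP}{\#\mathsf{P}}
\newcommand{\numCSP}[1]{\#\mathsf{CSP}(#1)}
\newcommand{\numMaxCSP}[1]{\#\mathsf{LocalMaxCSP}(#1)}
\newcommand{\SAT}{\#\mathsf{SAT}}
\newcommand{\BIS}{\#\mathsf{BIS}}
\newcommand{\IMtwo}{\mathsf{IM}_2}
\newcommand{\APeq}{\equiv_{\mathsf{AP}}}
\newcommand{\APred}{\leq_{\mathsf{AP}}}
\newcommand{\EQ}{\mathsf{EQ}}
\newcommand{\NEQ}{\mathsf{NEQ}}
\newcommand{\NAND}{\mathsf{NAND}}
\newcommand{\Implies}{\mathsf{Implies}}
\newcommand{\Uzero}{\mathsf{U}_0}
\newcommand{\Uone}{\mathsf{U}_1}
\newcommand{\N}{\mathcal{N}}

\title{A short proof of the classification for counting locally maximal
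satisfying assignments of Boolean CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goldberg and Jerrum determined, for every Boolean constraint language, how hard
it is to count the satisfying assignments in which no single~$0$ can be raised
to a~$1$. They obtained a dichotomy for exact counting and a trichotomy for
approximate counting. We give a short proof of both. The original hardness
proof builds and checks six gadgets. We use one, and show that a relation for
which it never works is convex and closed under union, and so falls into a
tractable class. The original upper bound for implication constraints
eliminates variables one at a time. We replace this by an explicit formula for
the locally maximal assignments.
\end{abstract}

\section{Introduction}

In a Boolean Constraint Satisfaction Problem (CSP) one is given some
$\{0,1\}$-valued variables and a list of constraints on them. The constraints
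use relations from a fixed finite set~$\Gamma$, called the constraint language.
Schaefer~\cite{Schaefer} determined, for each~$\Gamma$, the complexity of
deciding whether all of the constraints can be met. For the problem
$\numCSP{\Gamma}$ of counting the satisfying assignments, the corresponding
result is due to Creignou and Hermann. Call $\Gamma$ \emph{affine} if each of
its relations is the solution set of a linear system over~$\mathbb{F}_2$.

\begin{theorem}[Creignou and Hermann~\cite{CH}]\label{thm:CH}
For a Boolean constraint language~$\Gamma$, the problem $\numCSP{\Gamma}$ lies
in $\FP$ when $\Gamma$ is affine, and is $\numP$-complete when it is not.
\end{theorem}

The hard problems split in two when we ask only for an approximate answer.
The benchmarks are $\BIS$, which asks for the number of independent sets of a
bipartite graph, and $\SAT$, which asks for the number of satisfying
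assignments of a CNF formula. Below, $\APeq$ denotes equivalence under
approximation-preserving reductions, and $\IMtwo$ is the class of relations
that can be defined by implications and by fixing the values of variables.
Section~\ref{sec:notation} has the definitions.

\begin{theorem}[Dyer, Goldberg and Jerrum~{\cite[Theorem~3]{DGJ}}]\label{thm:DGJ}
Let $\Gamma$ be a Boolean constraint language that is not affine. Then
$\numCSP{\Gamma}\APeq\BIS$ if $\Gamma\subseteq\IMtwo$, and
$\numCSP{\Gamma}\APeq\SAT$ if $\Gamma\not\subseteq\IMtwo$.
\end{theorem}

This paper concerns the problem $\numMaxCSP{\Gamma}$, in which a satisfying
assignment is counted only if no single variable can be raised from~$0$ to~$1$
without violating a constraint. A requirement of this kind can change the
complexity of a problem. For example, Goldberg, Gysel and Lapinskas~\cite{GGL}
proved that it takes $\BIS$ up to the level of $\SAT$. Goldberg and
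Jerrum~\cite{GJ} proved that no such increase occurs for Boolean CSPs.
They showed that $\numMaxCSP{\Gamma}$ is trivial when $\Gamma$ is
\emph{essentially monotone}, and that all other languages are classified just
as in Theorems~\ref{thm:CH} and~\ref{thm:DGJ}.

We give a simpler proof of their classification. Two parts of the original
argument are long, and we replace both.

The first is the construction of a gadget from an arbitrary relation that is
not essentially monotone. We argue in the opposite direction. View a
relation~$R$ as a family of sets. Any two sets $S$ and~$T$ give a two-variable
constraint that tests which of $S\cap T$, $S$, $T$ and $S\cup T$ belong to~$R$.
If no such constraint yields a gadget, then $R$ obeys two closure rules, and a
few lines lead from these rules to essential monotonicity.

The second is the reduction to $\BIS$ for languages in~$\IMtwo$. Here we note
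that a locally maximal assignment is determined, by a one-line formula, from
its values on the variables that are pinned or lie on a cycle of implications.

The results used without proof are Theorems~\ref{thm:CH} and~\ref{thm:DGJ} and
the completeness of $\SAT$ under approximation-preserving reductions. The
original proof uses all three, and none of them concerns local maximality.

\section{Notation and Preliminaries}\label{sec:notation}

\subsection{Locally maximal Constraint Satisfaction Problems}

Throughout, $\Gamma$ is a finite set of relations on $\{0,1\}$. An
\emph{instance} over~$\Gamma$ has a finite set~$V$ of variables and a list of
\emph{constraints} $R(v_1,\ldots,v_k)$, where $R\in\Gamma$ has arity~$k$ and
the variables $v_1,\ldots,v_k\in V$ need not be distinct. An assignment
$\sigma\colon V\to\{0,1\}$ is \emph{satisfying} if
$(\sigma(v_1),\ldots,\sigma(v_k))\in R$ for each constraint. To \emph{raise} a
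variable is to change its value from~$0$ to~$1$, leaving all other values
alone. A satisfying assignment is \emph{locally maximal} if raising any one
variable violates a constraint. The problem $\numMaxCSP{\Gamma}$ asks for the
number of locally maximal satisfying assignments of a given instance.

\subsection{Boolean relations}

Let $[k]=\{1,\ldots,k\}$. We identify a Boolean $k$-tuple with the set of
positions in which it has a~$1$. A $k$-ary relation~$R$ is then a family of
subsets of~$[k]$, with $\emptyset$ standing for the all-zero tuple and $[k]$
for the all-one tuple. Let $\N(R)$ be the union of the members of~$R$. The
relation~$R$ is \emph{essentially monotone} if
\[
S\in R \ \text{ and }\ S\subseteq T\subseteq\N(R)
\quad\Longrightarrow\quad T\in R.
\]
Equivalently, as in~\cite{GJ}, $R$ becomes monotone when the positions that are
always~$0$ are deleted. A language is essentially monotone if all of its
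relations are.

We use the binary relations
\[
\EQ=\{00,11\},\quad \NEQ=\{01,10\},\quad
\NAND=\{00,01,10\},\quad \Implies=\{00,01,11\},
\]
and the unary relations $\Uzero=\{0\}$ and $\Uone=\{1\}$. A constraint
$\mathsf{U}_c(v)$ is said to \emph{pin} $v$ to~$c$. A relation~$R$ belongs to
$\IMtwo$ if $R(x_1,\ldots,x_k)$ is equivalent to a conjunction of $\Implies$,
$\Uzero$ and $\Uone$ constraints on the variables $x_1,\ldots,x_k$.

\subsection{The complexity of approximate counting}

A \emph{randomised approximation scheme} for a counting problem~$f$ receives an
instance~$x$ and a tolerance $\varepsilon\in(0,1)$, and returns $f(x)$ to within
a factor $e^{\pm\varepsilon}$ with probability at least~$3/4$. We write
$f\APred g$ if some randomised oracle algorithm is such a scheme for~$f$
whenever its oracle is such a scheme for~$g$, where the running time and the
reciprocals of the tolerances passed to the oracle are polynomial in $|x|$
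and~$1/\varepsilon$. We write $f\APeq g$ if $f\APred g$ and $g\APred f$. These
notions come from Dyer, Goldberg, Greenhill and Jerrum, who showed that
$f\APred\SAT$ for every $f\in\numP$ \cite[Section~3]{DGGJ}.

Every reduction that we construct is \emph{parsimonious}: it is a
polynomial-time map on instances that leaves the answer unchanged. Such a map
serves both as an approximation-preserving reduction and as a polynomial-time
Turing reduction, which is the kind used for $\numP$-completeness.

\section{The main results}

The following are Theorems~3 and~4 of~\cite{GJ}.

\begin{theorem}[Goldberg and Jerrum]\label{thm:exact}
Let $\Gamma$ be a Boolean constraint language.
\begin{itemize}
\item If $\Gamma$ is essentially monotone or affine, then
$\numMaxCSP{\Gamma}\in\FP$.
\item If it is neither, then $\numMaxCSP{\Gamma}$ is $\numP$-complete.
\end{itemize}
\end{theorem}

\begin{theorem}[Goldberg and Jerrum]\label{thm:main}
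Let $\Gamma$ be a Boolean constraint language.
\begin{itemize}
\item If $\Gamma$ is essentially monotone or affine, then
$\numMaxCSP{\Gamma}\in\FP$.
\item If it is neither, and $\Gamma\subseteq\IMtwo$, then
$\numMaxCSP{\Gamma}\APeq\BIS$.
\item If it is neither, and $\Gamma\not\subseteq\IMtwo$, then
$\numMaxCSP{\Gamma}\APeq\SAT$.
\end{itemize}
\end{theorem}

\section{Other proofs and related constructions}

The closest earlier work is~\cite{GJ}, which contains the only other proof of
these theorems that we know. We keep its plan of attaching a gadget to every
variable, and our arguments for the two polynomial-time cases are the same in
substance. In \cite[Section~5.2]{GJ}, the always-zero positions of a relation
are removed, one of six gadgets is built and checked according to the shape of
what remains, and the removed positions are then restored. Each of the six
imposes $\EQ$, $\NEQ$ or $\NAND$ on two variables, so the use of these
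relations is also due to Goldberg and Jerrum. Our contribution is the uniform
derivation in Lemma~\ref{lem:gadget}. It works with the given relation directly
and needs only one four-entry table.

The way in which that lemma obtains constants is standard; see Creignou, Khanna
and Sudan \cite[Lemmas~5.24 and~5.25]{CKS}. Definitions whose auxiliary
variables take forced values were studied by Nordh and Zanuttini~\cite{NZ}.
Essentially monotone relations appear under the name \emph{pseudo-monotone} in
the work of Dyer, Goldberg, Jalsenius and Richerby~\cite{DGJR}. They show that
a relation either simulates equality, or is pseudo-monotone, or has the dual
property. Their simulations assume that both pins are in the language, which we
cannot assume here.

For implication constraints, the proof in \cite[Section~5.1]{GJ} first removes
the pins. It then repeatedly eliminates a variable that lies on no cycle, and
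justifies each elimination by a bijection in three parts.
Lemma~\ref{lem:im} passes to the smaller instance in one step, with the pins in
place. When there are no pins, the locally maximal assignments are the fixed
points of a conjunctive Boolean network. The description of such fixed points
by strongly connected components is known from the work of Jarrah, Laubenbacher
and Veliz-Cuba~\cite{JLV} (see also~\cite{Gadouleau}), and our formula is a
version of it.

\section{Proofs}

The two theorems rest on three easiness lemmas and one hardness lemma.

\begin{lemma}\label{lem:mon}
$\numMaxCSP{\Gamma}\in\FP$ for every essentially monotone~$\Gamma$.
\end{lemma}

\begin{lemma}\label{lem:affine}
$\numMaxCSP{\Gamma}\in\FP$ for every affine~$\Gamma$.
\end{lemma}

\begin{lemma}\label{lem:im}
$\numMaxCSP{\Gamma}\APred\BIS$ for every $\Gamma\subseteq\IMtwo$.
\end{lemma}

\begin{lemma}\label{lem:hard}
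If $\Gamma$ is not essentially monotone, then $\numCSP{\Gamma}$ reduces
parsimoniously to $\numMaxCSP{\Gamma}$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:exact} and~\ref{thm:main}]
Lemmas~\ref{lem:mon} and~\ref{lem:affine} give the polynomial-time cases.
In the other cases, Lemma~\ref{lem:hard} transfers the lower bounds of
Theorems~\ref{thm:CH} and~\ref{thm:DGJ} to $\numMaxCSP{\Gamma}$. Local
maximality can be tested in polynomial time, so $\numMaxCSP{\Gamma}$ is in
$\numP$, and hence $\numMaxCSP{\Gamma}\APred\SAT$. The remaining upper bound is
Lemma~\ref{lem:im}.
\end{proof}

\subsection{Proofs of the easiness lemmas}

\begin{again}{lem:mon}
$\numMaxCSP{\Gamma}\in\FP$ for every essentially monotone~$\Gamma$.
\end{again}
\begin{proof}
Let $Z$ be the set of variables that occur in some constraint
$R(v_1,\ldots,v_k)$ at a position outside $\N(R)$. Every satisfying assignment
is~$0$ on~$Z$, and stays satisfying when a variable outside~$Z$ is raised.
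So the answer is~$1$ if the assignment that is~$0$ on~$Z$ and~$1$ elsewhere is
satisfying, and is~$0$ if not.
\end{proof}

\begin{again}{lem:affine}
$\numMaxCSP{\Gamma}\in\FP$ for every affine~$\Gamma$.
\end{again}
\begin{proof}
Write the instance as a system $Mx=b$ over~$\mathbb{F}_2$. Raising~$x_v$ in a
solution gives another solution exactly when column~$v$ of~$M$ is zero. Add the
equation $x_v=1$ for each zero column, and count the solutions of the enlarged
system by Gaussian elimination.
\end{proof}

\begin{again}{lem:im}
$\numMaxCSP{\Gamma}\APred\BIS$ for every $\Gamma\subseteq\IMtwo$.
\end{again}
\begin{proof}
Rewrite the instance~$I$ as implications and pins on the same variables. Draw
an arc from $u$ to~$v$ for each constraint $\Implies(u,v)$ with $u\neq v$, and
write $u\preceq v$ if there is a directed path, possibly of length~$0$, from
$u$ to~$v$. Call a variable an \emph{anchor} if it is pinned or lies on a
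directed cycle. Let $I'$ be the instance whose variables are the anchors, and
whose constraints are the pins of~$I$ together with $\Implies(a,b)$ for all
anchors $a\preceq b$. Extend each satisfying assignment~$\tau$ of~$I'$ by
\[
\widehat\tau(v)=\min\{\tau(a) : a \text{ is an anchor and } v\preceq a\},
\qquad\text{where } \min\emptyset=1.
\]
Then $\widehat\tau$ agrees with~$\tau$ on the anchors, and $u\preceq v$ implies
$\widehat\tau(u)\leq\widehat\tau(v)$. So $\widehat\tau$ satisfies~$I$.

Now let $\sigma$ be any satisfying assignment of~$I$. Its restriction~$\tau$ to
the anchors satisfies~$I'$, and $\sigma\leq\widehat\tau$. We claim that
$\sigma$ is locally maximal if and only if $\sigma=\widehat\tau$, that is, if
and only if every variable of value~$0$ has a path to an anchor of value~$0$.
Note that $\sigma$ is locally maximal exactly when every variable of value~$0$
is pinned to~$0$ or has an out-neighbour of value~$0$.

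Suppose that $\sigma$ is locally maximal. From a variable of value~$0$ we can
keep moving to out-neighbours of value~$0$ until we meet a pinned variable or
repeat a variable. Either way we have reached an anchor. Conversely, suppose
that $v\preceq a$ for an anchor~$a$ of value~$0$. If $v\neq a$, the next
variable on a path from $v$ to~$a$ has value~$0$. If $v=a$, then $v$ is pinned
to~$0$ or lies on a cycle, and $\sigma$ is constant on every cycle. This proves
the claim.

Thus $\tau\mapsto\widehat\tau$ is a bijection from the satisfying assignments
of~$I'$ to the locally maximal ones of~$I$. (If there are no anchors, each side
has one element.) Finally, $I'$ can be built in polynomial time, and
$\numCSP{\{\Implies,\Uzero,\Uone\}}\APred\BIS$ by Theorem~\ref{thm:DGJ}.
\end{proof}

\subsection{Maximality gadgets}

Say that a value $c\in\{0,1\}$ is \emph{available} if some instance~$P_c$
over~$\Gamma$ has exactly one satisfying assignment, and this assignment gives
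the value~$c$ to a variable~$p_c$. From now on we allow available values to
appear in constraints in place of variables. This is only shorthand. To remove
it, add a disjoint copy of~$P_c$ and write $p_c$ for~$c$. Each satisfying
assignment extends uniquely to the new variables, none of them can be raised,
and an old variable can be raised exactly when it could before. So the number
of locally maximal satisfying assignments is unchanged.

\begin{definition}
A \emph{lock} for~$\Gamma$ is a conjunction $L(r,x)$ of constraints
over~$\Gamma$, involving only the variables $r,x$ and available values, that
defines one of the relations $\EQ$, $\NEQ$ and $\NAND$.
\end{definition}

\begin{lemma}\label{lem:gadget}
If $\Gamma$ has no lock, then $\Gamma$ is essentially monotone.
\end{lemma}

\begin{proof}
Let $R\in\Gamma$ have arity~$k$. We may assume that $R$ is non-empty. For
$S,T\subseteq[k]$, let $R_{S,T}(r,x)$ be the $R$-constraint that has
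\[
1 \text{ on } S\cap T,\qquad r \text{ on } S\setminus T,\qquad
x \text{ on } T\setminus S,\qquad 0 \text{ on the other positions}.
\]
The four assignments to $(r,x)$ produce the following tuples.
\[
\begin{array}{c|cccc}
(r,x) & (0,0) & (1,0) & (0,1) & (1,1)\\ \hline
\text{tuple} & S\cap T & S & T & S\cup T
\end{array}
\]
Call the pair $(S,T)$ \emph{usable} if the constants that actually occur in
$R_{S,T}$ are available. For a usable pair, the conjunction
$R_{S,T}(r,x)\wedge R_{S,T}(x,r)$ is not a lock. It follows that
\begin{align}
S,\ T\in R &\quad\Longrightarrow\quad S\cup T\in R, \label{eq:up}\\
S\cap T,\ S\cup T\in R &\quad\Longrightarrow\quad S,\ T\in R. \label{eq:in}
\end{align}
Indeed, the conjunction would define $\NEQ$ or $\NAND$ if \eqref{eq:up} failed,
and would define $\EQ$ if \eqref{eq:in} failed. We draw three conclusions in
turn.

\medskip\noindent
\emph{If $\emptyset\notin R$ then $1$ is available, and if $[k]\notin R$ then
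$0$ is available.}
If $R$ contains exactly one of $\emptyset$ and~$[k]$, the instance
$R(z,\ldots,z)$ supplies the required value. If it contains neither, take
$S\in R$ and $T=[k]\setminus S$. This pair is usable because no constants
occur, so $T\notin R$ by~\eqref{eq:up}. Hence $(1,0)$ is the only satisfying
assignment of $R_{S,T}(r,x)$, and both values are available.

\medskip\noindent
\emph{$R$ is convex: if $A\subseteq S\subseteq B$ and $A,B\in R$, then
$S\in R$.}
We may take $A=\emptyset$ if $\emptyset\in R$, and $B=[k]$ if $[k]\in R$. Put
$T=A\cup(B\setminus S)$, so that $S\cap T=A$ and $S\cup T=B$. The constant~$1$
occurs in $R_{S,T}$ only if $\emptyset\notin R$, and the constant~$0$ only if
$[k]\notin R$. So the pair is usable, and \eqref{eq:in} gives $S\in R$.

\medskip\noindent
\emph{$R$ is closed under union.}
Let $S,T\in R$. If $[k]\in R$, convexity gives $S\cup T\in R$, so assume that
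$[k]\notin R$. Then $0$ is available. If $\emptyset\notin R$, so is~$1$.
If $\emptyset\in R$, convexity lets us replace $T$ by $T\setminus S$, which
leaves $S\cup T$ unchanged and removes the constant~$1$ from $R_{S,T}$. So the
pair is usable, and \eqref{eq:up} gives $S\cup T\in R$.

\medskip
Closure under union shows that $\N(R)\in R$. By convexity, $R$ therefore
contains every set that lies between one of its members and $\N(R)$. This is
the definition of essential monotonicity.
\end{proof}

\subsection{Proof of the hardness lemma}

\begin{again}{lem:hard}
If $\Gamma$ is not essentially monotone, then $\numCSP{\Gamma}$ reduces
parsimoniously to $\numMaxCSP{\Gamma}$.
\end{again}
\begin{proof}
Fix a lock~$L$, which exists by Lemma~\ref{lem:gadget}. For $a\in\{0,1\}$, let
$\varphi(a)$ be the largest~$b$ for which $L(a,b)$ holds. Thus $\varphi(a)=a$
for $\EQ$, and $\varphi(a)=1-a$ for $\NEQ$ and $\NAND$. In each case, raising
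one entry of the pair $(a,\varphi(a))$ violates~$L$.

Given an instance~$I$ over~$\Gamma$, form~$J$ by adding, for every
variable~$v$, a new variable~$v'$ and the constraints $L(v,v')$. A locally
maximal satisfying assignment~$\sigma$ of~$J$ restricts to a satisfying
assignment of~$I$, and has $\sigma(v')=\varphi(\sigma(v))$ because $v'$ occurs
only in $L(v,v')$. Conversely, extend any satisfying assignment of~$I$ by this
formula. The extension satisfies~$J$, and it is locally maximal because raising
$v$ or~$v'$ violates $L(v,v')$. So the satisfying assignments of~$I$ are in
bijection with the locally maximal satisfying assignments of~$J$. Since $L$ and
the instances~$P_c$ depend only on~$\Gamma$, we can build~$J$ in polynomial
time.
\end{proof}

\end{document}
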